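\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\textbf P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cgp{\mathcal{GP}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Jet bundles and Gieseker-Petri divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a smooth complex projective curve $C$ of genus $g$, the local structure of the Brill-Noether varieties at a line bundle $L$ is controlled by the \emph{Petri map}
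$$\mu_0(L):H^0(C,L)\otimes H^0(C,K_C\otimes L^{\vee})\rightarrow H^0(C,K_C).$$
Gieseker \cite{G} proved that when $[C]\in \cM_g$ is general, $\mu_0(L)$ is injective for every $L$. The exceptional curves are sorted by numerical type. Given integers $r,d\geq 1$ with $s:=g-d+r\geq 2$, we write $\cgp_{g,d}^r\subset \cM_g$ for the set of curves $C$ admitting $L\in \Pic^d(C)$ and subspaces
$$V\subset H^0(C,L), \qquad W\subset H^0(C,K_C\otimes L^{\vee})$$
of dimensions $r+1$ and $s$, such that $\mu_0(L)$ is not injective on $V\otimes W$. The Brill-Noether number is $\rho(g,r,d)=g-(r+1)s$. Our aim is to give a short proof of the following result of Farkas (cf. \cite{F3}, Theorem 0.1):

\begin{theorem}\label{farkas}
Let $g,r,d$ be positive integers with $g-d+r\geq 2$ and $\rho(g,r,d)\geq 0$. Then some irreducible component of $\cgp_{g,d}^r$ is a divisor in $\cM_g$.
\end{theorem}

The original proof is an induction on $\rho$. It starts from the calculation in \cite{F2} of a divisor class on $\overline{\cM}_g$ when $\rho=0$. The inductive step requires a moduli space of relations between limit linear series, together with a smoothing argument on curves with an elliptic tail. For pencils there are other proofs, also by degeneration (see \cite{F1}, \cite{CT}, \cite{BS2}). The enumerative results of \cite{F3} form a separate part of that paper and are not discussed here.

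Our argument involves only smooth curves, and needs neither induction nor a class calculation. It gives a stronger statement:

\begin{theorem}\label{pure}
Let $g,r,d$ be positive integers with $g-d+r\geq 2$ and $\rho(g,r,d)\geq -1$. Then $\cgp_{g,d}^r$ is non-empty and closed, and every one of its irreducible components is a divisor in $\cM_g$.
\end{theorem}

For $\rho=-1$ one recovers the known purity of the Brill-Noether divisors (cf. \cite{St}). For $\rho\geq 0$, purity was conjectured by Bruno and Sernesi \cite{BS1} and is recorded as an open problem by Lelli-Chiesa \cite{LC}. These authors use $V\otimes H^0(K_C\otimes L^{\vee})$ in place of $V\otimes W$. The two definitions agree in the usual range $d\leq g-1$, where such tensors have rank at most $r+1\leq s$.

The closest earlier work is \cite{BS1}, which proves purity over the open set of curves with $W^{r+1}_d(C)=\emptyset$. There the Petri map is a morphism of vector bundles on the relative $W^r_d$, and Steffen's theorem \cite{St} on images of relatively ample degeneracy loci applies. This open set is empty, however, as soon as $\rho(g,r+1,d)\geq 0$. We avoid the jumping of $h^0(L)$ by working on the whole Picard variety. If $\varphi:E\rightarrow F$ is the morphism whose degeneracy locus is $W^r_d$, then the failure of the Petri condition is a condition of codimension $g+1$ on the \emph{first jet} of $\varphi$. The bundle $E^{\vee}\otimes F$ is ample by \cite{FL1}. Since the cotangent bundle of a Jacobian is trivial, its jet bundle is ample too. Positivity then forces $g+1$ conditions on a family of $g$-dimensional varieties to impose at most one condition on the base.

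This last step is a variant of Steffen's theorem. We deduce it from the positivity of cones in ample vector bundles \cite{FL3}, by the normal cone method of \cite{FL2}. Apart from standard facts, that positivity theorem and Gieseker's theorem are all we quote. The use of jets is analogous to the description of the divisor of principally polarized abelian varieties with singular theta divisor by the theta function and its first derivatives (see \cite{B}, \cite{M}).

In Section 1 we translate the Petri condition into the language of jets. In Section 2 we establish the purity statement and prove Theorem \ref{pure}, hence also Theorem \ref{farkas}.

\section{The Petri condition in the jet bundle}

We fix $g,r,d$ as in Theorem \ref{pure}, so that
\begin{equation}\label{numerics}
g\geq (r+1)s-1\geq r+s\geq 3.
\end{equation}
Let $\cC\rightarrow B$ be a family of smooth curves of genus $g$ with a section $\Sigma$, where $B$ is a smooth irreducible affine variety, \'etale over the moduli stack. The moduli map $B\rightarrow \cM_g$ is open and quasi-finite, and the images of such maps cover $\cM_g$.

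The relative Picard variety $p:X:=\Pic^d(\cC/B)\rightarrow B$ is smooth and projective, with connected fibres of dimension $g$. We denote by $f:\cC\times_B X\rightarrow X$ the projection and by $\cL$ the Poincar\'e bundle, normalized to be trivial along $\Sigma$. We choose $m\geq 2g$, set $k:=m-s$ and consider the restriction map
$$\varphi:\ E:=f_*\bigl(\cL(m\Sigma)\bigr)\longrightarrow F:=f_*\bigl(\cL(m\Sigma)_{|m\Sigma}\bigr).$$
Here $E$ and $F$ are vector bundles of ranks $k+r+1$ and $k+s$. The complex $E\rightarrow F$ computes the cohomology of $\cL$ after any base change (cf. \cite{ACGH}, Chapter IV, \S 3). In particular, at a point $x=(C,L)\in X$ we have
\begin{equation}\label{kernels}
\Ker \varphi(x)=H^0(C,L),\qquad \Ker \bigl(\varphi(x)^{\vee}\bigr)=H^0(C,K_C\otimes L^{\vee}).
\end{equation}

Let $J$ be the bundle of first jets of sections of $E^{\vee}\otimes F$ along the fibres of $p$. It sits in an exact sequence
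\begin{equation}\label{jets}
0\longrightarrow \Omega^1_{X/B}\otimes E^{\vee}\otimes F\longrightarrow J\longrightarrow E^{\vee}\otimes F\longrightarrow 0,
\end{equation}
and the first jet of $\varphi$ is a section $\sigma:X\rightarrow J$.

\begin{proposition}\label{ample}
The bundle $J$ is ample on every fibre of $p$.
\end{proposition}

\begin{proof}
We restrict all bundles to a fibre $\Pic^d(C)$ and let $q\in C$ be the point given by $\Sigma$. We first recall from \cite{FL1}, \S 2, why $E^{\vee}$ is ample. The projective bundle of lines in $E$ is the symmetric product $C_{d+m}$. Evaluation at $q$ gives a section of $\OO(1)$ with zero divisor $q+C_{d+m-1}$. This divisor is ample, because its pull-back under the finite surjection $C^{d+m}\rightarrow C_{d+m}$ is ample.

The order of the pole at $q$ defines a filtration of $F$ whose quotients are trivial line bundles, by the normalization of $\cL$. The cotangent bundle of $\Pic^d(C)$ is also trivial. Thus (\ref{jets}) exhibits $J$ as a successive extension of copies of $E^{\vee}$. An extension of ample bundles is ample (cf. \cite{L}, \S 6.1).
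\end{proof}

Next we describe the relevant jets in terms of matrices. We set
$$H:=\Hom(\CC^{k+r+1},\CC^{k+s}),\qquad n:=\dim H=(k+r+1)(k+s),$$
and identify $H^{\vee}$ with $\CC^{k+r+1}\otimes (\CC^{k+s})^{\vee}$ by the pairing $\langle v\otimes w,A\rangle:=w(Av)$.

\begin{definition}
A point $(A,A_1,\ldots,A_g)\in H^{g+1}$ is \emph{degenerate} if there exist subspaces $V\subset \Ker A$ and $W\subset \Ker (A^{\vee})$ of dimensions $r+1$ and $s$, and a non-zero tensor $t\in V\otimes W$, such that $\langle t,A_i\rangle=0$ for $i=1,\ldots,g$.
\end{definition}

The following count explains the hypothesis on $\rho$.

\begin{proposition}\label{count}
The degenerate points form an irreducible closed subvariety $D\subset H^{g+1}$ of codimension $g+1$.
\end{proposition}

\begin{proof}
The triples $(V,W,[t])$ with $[t]\in \PP(V\otimes W)$ form a projective bundle $Q$ over a product of two Grassmannians, and
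$$\dim Q=k(r+1)+ks+(r+1)s-1=n-k^2-1.$$
Let $I\subset Q\times H^{g+1}$ be the incidence variety given by the conditions in the definition. For a fixed point of $Q$, the map $A$ ranges over the $k^2$-dimensional space $\Hom(\CC^{k+r+1}/V,W^{\perp})$, and each $A_i$ ranges over the hyperplane $t^{\perp}\subset H$. Hence $I$ is a vector bundle over $Q$, and it is irreducible of dimension
$$(n-k^2-1)+k^2+g(n-1)=(g+1)(n-1).$$
As $Q$ is projective, the image $D$ of $I$ is closed and irreducible.

To conclude that $\dim D=\dim I$, it suffices to find a fibre of $I\rightarrow D$ consisting of one point. We take $A$ of rank $k$, which determines $V$ and $W$, and we pick $0\neq t\in V\otimes W$. The annihilator of $t$ in $(V\otimes W)^{\vee}$ has dimension $(r+1)s-1\leq g$. Since $H\rightarrow (V\otimes W)^{\vee}$ is surjective, we can choose $A_1,\ldots,A_g$ whose images span this annihilator. Then $[t]$ is determined as well.
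\end{proof}

On a Zariski open set $U\subset X$, we choose frames for $E$ and $F$ and a frame $\partial_1,\ldots,\partial_g$ for $T_{X/B}$. They give an isomorphism $J_{|U}\cong U\times H^{g+1}$, sending the jet of a section $\psi$ to $(\psi,\partial_1\psi,\ldots,\partial_g\psi)$. The subvariety $U\times D$ of $J_{|U}$ does not depend on these choices. Indeed, changing the $\partial_i$ does not change the span of the derivatives. Changing the frames of $E$ and $F$ replaces $\psi$ by $P\psi R$, with $P$ and $R$ invertible, and
$$P^{-1}\,\partial_i(P\psi R)\,R^{-1}=\partial_i\psi+(P^{-1}\partial_iP)\,\psi+\psi\,(\partial_iR)R^{-1}.$$
At any point, the last two terms pair to zero with $\Ker\psi\otimes \Ker(\psi^{\vee})$.

We therefore obtain a closed subvariety $\cD\subset J$ which is Zariski locally trivial over $X$ with fibre $D$. In particular $\cD$ is irreducible, flat over $B$ and of codimension $g+1$ in $J$.

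\begin{proposition}\label{petri}
The inverse image of $\cgp_{g,d}^r$ in $B$ equals $p\bigl(\sigma^{-1}(\cD)\bigr)$.
\end{proposition}

\begin{proof}
This is the classical tangent space calculation (cf. \cite{ACGH}, Chapter IV, \S 4). We fix $x=(C,L)$ and frames near $x$. A vector $\xi\in T_L\Pic^d(C)=H^1(C,\OO_C)$ corresponds to a first order deformation $L_{\xi}$ of $L$, and the coboundary $H^0(L)\rightarrow H^1(L)$ of the sequence
$$0\longrightarrow L\longrightarrow L_{\xi}\longrightarrow L\longrightarrow 0$$
is cup product with $\xi$. On the other hand, the cohomology of $L_{\xi}$ is computed by the pull-back $\varphi(x)+\epsilon\,\partial_{\xi}\varphi$ of $\varphi$ to $\Spec \CC[\epsilon]/(\epsilon^2)$. By the snake lemma, the same coboundary is the map induced by $\partial_{\xi}\varphi$ from the kernel to the cokernel of $\varphi(x)$. Up to a universal sign, Serre duality now gives
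$$\langle t,\partial_{\xi}\varphi\rangle=\langle \mu_0(L)(t),\xi\rangle \quad\mbox{ for all } t\in H^0(L)\otimes H^0(K_C\otimes L^{\vee}).$$
Thus $t$ annihilates $\partial_1\varphi(x),\ldots,\partial_g\varphi(x)$ if and only if $\mu_0(L)(t)=0$. In view of (\ref{kernels}), we have $\sigma(x)\in \cD$ exactly when $\mu_0(L)$ fails to be injective on some $V\otimes W$ with $\dim V=r+1$ and $\dim W=s$.
\end{proof}

\section{Purity of the Gieseker-Petri loci}

By a \emph{cone} in a vector bundle we mean a closed subscheme invariant under scalar multiplication. We use the following theorem of Fulton and Lazarsfeld \cite{FL3} (see also \cite{Fu}, \S 12.1, or \cite{L}, \S 8.2):

\begin{theorem}\label{positivity}
Let $J$ be an ample vector bundle of rank $N$ on a complex projective variety and let $\Gamma\subset J$ be an irreducible cone of dimension $N$. Then the intersection class of $\Gamma$ with the zero section has strictly positive degree.
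\end{theorem}

\begin{proposition}\label{purity}
Let $p:X\rightarrow B$ be a smooth projective morphism of smooth irreducible varieties, with connected fibres of dimension $g$. Let $J$ be a vector bundle on $X$ which is ample on every fibre, $\sigma:X\rightarrow J$ a section, and $\cD\subset J$ an irreducible closed subvariety of codimension $g+1$, flat over $B$. Then every irreducible component of the closed set $Z:=p\bigl(\sigma^{-1}(\cD)\bigr)$ has codimension at most $1$ in $B$.
\end{proposition}

\begin{proof}
Suppose that $Z$ has a component of codimension $c\geq 2$, and let $b$ be a general point of it. We choose \'etale coordinates $z_1,z_2,\ldots$ on $B$, centered at $b$, in which $Z$ is given by $z_1=\cdots=z_c=0$. After shrinking $B$, the equations $z_i=0$ for $i\geq 3$ define a smooth surface $S$ with $S\cap Z=\{b\}$. The function $z_1$ cuts out on $S$ a smooth curve $T$ through $b$.

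Let $N$ be the rank of $J$. Then $\cD\rightarrow B$ is flat of relative dimension $N-1$. Its restrictions $\cD_S$ and $\cD_T$ are therefore of pure dimensions $N+1$ and $N$, and $\cD_T$ is the principal Cartier divisor $\mathrm{div}(z_1)$ on $\cD_S$. Because $S\cap Z=\{b\}$, the schemes $\sigma^{-1}(\cD_S)$ and $\sigma^{-1}(\cD_T)$ have the same support $Y$, a non-empty closed subset of the projective variety $X_b:=p^{-1}(b)$.

The section $\sigma$ is a regular embedding of codimension $N$ with normal bundle $J$. It defines refined intersection classes (cf. \cite{Fu}, \S\S 6.1--6.2)
$$\sigma^![\cD_S]\in A_1(Y) \quad\mbox{ and }\quad \sigma^![\cD_T]\in A_0(Y).$$
We compute the degree of the second class in two ways. Since refined Gysin maps commute (cf. \cite{Fu}, Theorem 6.4),
$$\sigma^![\cD_T]=\mathrm{div}(z_1)\cdot \sigma^![\cD_S].$$
The degree of the right hand side is that of a trivial line bundle on a $1$-cycle of the projective scheme $Y$. Hence $\deg \sigma^![\cD_T]=0$.

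On the other hand, $[\cD_T]$ is a positive combination of its irreducible components $\cD'$. Those disjoint from $\sigma(X)$ contribute nothing, and at least one meets $\sigma(X)$, because $Y\neq \emptyset$. For such a component, $\sigma^![\cD']$ is by definition the intersection of the zero section of $J$ with the normal cone of $\sigma^{-1}(\cD')$ in $\cD'$. This cone is non-empty of pure dimension $N$, and its reduced irreducible components are cones in the ample bundle $J_{|X_b}$. Theorem \ref{positivity} gives $\deg\sigma^![\cD']>0$. Hence $\deg \sigma^![\cD_T]>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{pure} and \ref{farkas}]
For every family $\cC\rightarrow B$ as in Section 1, the data $J,\sigma,\cD$ constructed there satisfy the hypotheses of Proposition \ref{purity}. By Proposition \ref{petri}, the inverse image of $\cgp_{g,d}^r$ in $B$ is closed and has no component of codimension at least $2$. The maps $B\rightarrow \cM_g$ are open, quasi-finite and jointly surjective, so the same holds for $\cgp_{g,d}^r\subset \cM_g$. By Gieseker's theorem, $\cgp_{g,d}^r\neq \cM_g$. Thus all of its components are divisors.

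It remains to exhibit one point of $\cgp_{g,d}^r$. Let $C$ be hyperelliptic, let $q\in C$ be a Weierstrass point and let $h$ be a rational function with polar divisor $2q$. We take $L:=\OO_C(d\cdot q)$, so that $K_C\otimes L^{\vee}\cong \OO_C((2g-2-d)\cdot q)$. From $d=g+r-s$ and (\ref{numerics}) we get $d\geq 2r$ and $2g-2-d\geq 2(s-1)$. We may therefore choose
$$V:=\langle 1,h,\ldots,h^r\rangle\subset H^0(L),\qquad W:=\langle 1,h,\ldots,h^{s-1}\rangle\subset H^0(K_C\otimes L^{\vee}).$$
Since $r\geq 1$ and $s\geq 2$, the non-zero tensor $1\otimes h-h\otimes 1$ belongs to $V\otimes W$, and it lies in the kernel of $\mu_0(L)$. Hence $[C]\in \cgp_{g,d}^r$.
\end{proof}

\begin{remark}
When $\rho(g,r,d)<0$, the locus $\cgp_{g,d}^r$ is the Brill-Noether locus $\cM_{g,d}^r$ of curves carrying a $\mathfrak g^r_d$. By Theorem \ref{pure}, any non-divisorial component of the full locus $\cgp_g=\bigcup_{r,d}\cgp_{g,d}^r$ is thus a component of some $\cM_{g,d}^r$ with $\rho(g,r,d)\leq -2$. Such components do occur: Lelli-Chiesa \cite{LC} proved that $\cM_{18,16}^3$ is one.
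\end{remark}

\end{document}
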